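\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Multiple structures and moving multiples of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne conjectured that some multiple of a curve with ample normal bundle moves in a large family. We prove a dichotomy for every irreducible curve $C$ on a complex projective variety. Either the dimension of the Chow variety at $\ell C$ and the genus of $\ell$-fold structures on $C$ are both $O(\ell^{3/2})$, with explicit constants, or both grow quadratically and $C$ is the image of a big divisor on a surface. On threefolds we prove that a multiple of $C$ moves whenever its normal bundle is nef and of large degree compared with the volume of its class. The conjecture in full is not settled here.
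\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve of positive self-intersection on a smooth projective surface. It may happen that $C$ is rigid, but by Riemann--Roch the linear series $|\ell C|$ has dimension of order $\ell^2$. Hartshorne \cite[\S III.4]{har70} conjectured that a subvariety of any codimension with ample normal bundle has a multiple that moves in a large algebraic family. Fulton and Lazarsfeld \cite{fl82} disproved this for surfaces in fourfolds; see also \cite{pet09}. Their example leaves the case of curves untouched.

\begin{conj}[Hartshorne]\label{conj}
Let $C$ be a smooth curve with ample normal bundle in a smooth projective variety $X$. Then for some $\ell>0$ the cycle $\ell C$ moves in a large algebraic family.
\end{conj}

The numerical side of this statement is understood. Ottem \cite{ott16} showed that the class of $C$ is interior to the cone of curves, and Lau \cite{lau18} showed that it is interior to the movable cone; see \cite{wu26} for recent related work. These results produce moving curves numerically proportional to $C$, but not families that contain $\ell C$ itself. The usual dimension estimates from deformation theory are also limited. On a threefold the expected dimension at a degree $\ell$ cover of $C$ is $-\ell K_X\cdot C$, which gives nothing when $K_X\cdot C\geq 0$.

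We neither prove nor disprove Conjecture \ref{conj}. We determine the possible sizes of a large family, give an equivalent condition that can be certified by a single subscheme supported on $C$, and prove the conjecture on threefolds under a numerical hypothesis that does not involve $K_X$.

\subsection{The growth dichotomy}
Let $C$ be an irreducible curve on a complex projective variety $X$. Both may be singular. A \emph{multiple structure} on $C$ is a closed subscheme $Z\subset X$ without embedded points whose support is $C$. It has \emph{multiplicity} $\ell$ if its cycle is $\ell C$. Put
\[
c(\ell)=\dim_{\ell C}\Chow(X),\qquad
g(\ell)=\max\{p_a(Z): Z\text{ a multiple structure on $C$ of multiplicity}\leq\ell\}.
\]

\begin{defn}
We say that $C$ is \emph{big on a surface} if there are a smooth projective surface $S$, a morphism $f:S\to X$ with two-dimensional image, and an effective big divisor $\Gamma$ on $S$ such that $f(\Supp\Gamma)\subset C$. We then also say that $C$ is big on $f(S)$.
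\end{defn}

In this situation the series $|m\Gamma|$ move the multiples of $C$. Our first theorem says that every sufficiently large family through a multiple of $C$ forces such a surface to exist.

\begin{thrm}[cf.\ \ref{thm:surface}, \S\ref{ss:proof}]\label{thm:main}
Let $X\subset\PP^N$, with $N\geq 3$, be a complex projective variety cut out as a set by forms of degree at most $r\geq1$. Put $A=3N+r$. For an irreducible curve $C\subset X$ of degree $d$, exactly one of the following holds.
\begin{enumerate}[(I)]
\item $C$ is big on a surface, and
\[
\limsup_{\ell\to\infty}\frac{c(\ell)}{\ell^2}>0,\qquad \limsup_{\ell\to\infty}\frac{g(\ell)}{\ell^2}>0.
\]
\item For every $\ell\geq1$,
\[
c(\ell)\leq 2(A+N)(d\ell)^{3/2},\qquad g(\ell)\leq 1+A(d\ell)^{3/2}.
\]
\end{enumerate}
\end{thrm}

The exponent $3/2$ does not depend on the dimension of $X$. The main work is to construct an algebraic surface from one multiple structure of large genus. No deformation of that structure is assumed to exist.

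\begin{exmple}[cf.\ \ref{ex:nbhd}]
If $C$ is a smooth curve with ample normal bundle in a smooth threefold, then $g(\ell)\geq\epsilon\ell^{3/2}$ for some $\epsilon>0$ and all large $\ell$. So in dimension three, ampleness always gives the critical exponent. What it does not obviously give is the constant.
\end{exmple}

\subsection{A volume criterion on threefolds}
Recall that the volume of a divisor $H$ on a threefold is $\vol(H)=\limsup_m 6h^0(mH)/m^3$.

\begin{thrm}[cf.\ \ref{prop:two}, \ref{prop:three}]\label{thm:vol}
Let $C$ be a smooth irreducible curve in a smooth complex projective threefold $X$, whose normal bundle $\mathcal N$ has degree $e>0$. Let $H$ be a big divisor on $X$.
\begin{enumerate}
\item If $\mathcal N$ is nef and $e^2\vol(H)>2(H\cdot C)^3$, then $C$ is big on a surface. In particular the multiples of $C$ move in families of quadratically growing dimension.
\item If $\mathcal N$ is semistable and $e^2\vol(H)>3(H\cdot C)^3$, then some multiple of $C$ moves in a family that covers $X$.
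\end{enumerate}
\end{thrm}

For semistable $\mathcal N$ one always has $e^2\vol(H)\leq4(H\cdot C)^3$, with equality for the complete intersection of two members of an ample class $H$. In terms of the volume of curve classes $\widehat{\vol}$ of \cite{xiao17,lx19}, the two conclusions hold once $e>\sqrt2\,\widehat{\vol}(C)$ and $e>\sqrt3\,\widehat{\vol}(C)$ respectively. Nothing is assumed about the equations of $C$ or about base loci.

\begin{exmple}[cf.\ \ref{cor:zero}, \ref{ex:rigid}]
The first inequality holds when $C$ is the zero scheme of a section of an ample bundle of rank two. Both inequalities hold for some infinitesimally rigid curves with $K_X\cdot C>0$.
\end{exmple}

\subsection{Comparisons}
The principle that a curve of large genus lies on a surface of small degree goes back to Halphen; see Gruson--Peskine \cite{gp78}. Versions for nonreduced space curves are due to Beorchia \cite{beo95} and Schlesinger \cite{sch99}. Our use of Serre duality on a complete intersection containing the curve is borrowed from the speciality theorems of \cite{gp78,sch99}. The additional point here is that the surface lies in $X$ and that $C$ is big on it.

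The dimension of the entire Chow variety was studied by Eisenbud--Harris \cite{eh92} for curves in projective space, and by Lehmann \cite{leh17} on arbitrary varieties. Theorem \ref{thm:main} is a local counterpart at the points $\ell C$. We bound the dimension of a family by sections of a normal bundle, as is done in \cite{eh92}. The count of sections by order of vanishing in Section \ref{s:three} is the one used by Hartshorne \cite{har68} and Nori \cite{nor83}. We show that the absence of moving multiples improves it.

\subsection*{Organization}
Section \ref{s:back} collects the standard facts that we need. In Section \ref{s:genus} we construct a surface from a multiple structure. Section \ref{s:chow} compares genus with the dimension of the Chow variety and proves Theorem \ref{thm:main}. Theorem \ref{thm:vol} is proved in Section \ref{s:three}. Section \ref{s:q} records what remains open.

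\section{Background and preliminaries}\label{s:back}

The ground field is $\mathbb C$. Varieties are reduced and irreducible.

\subsection{Chow varieties}
We write $\Chow(X)$ for the Chow variety of effective $1$-cycles on $X$; see \cite[\S I.3, \S I.6]{kol96}. It is a countable disjoint union of projective schemes. Addition of cycles and proper pushforward are algebraic. A \emph{family through $\ell C$} is an irreducible closed subset of $\Chow(X)$ that contains $\ell C$. The union of the supports of its members is closed in $X$. The family is \emph{covering} if this union is $X$.

\begin{lem}\label{lem:move}
Suppose that $C$ is big on a surface $\Sigma\subset X$. Then $\limsup c(\ell)/\ell^2>0$, and there is a family through a multiple of $C$ whose members cover $\Sigma$.
\end{lem}

\begin{proof}
Take $f:S\to X$ and $\Gamma$ as in the definition. The big divisor $\Gamma$ has positive degree with respect to the pullback of an ample class, so $f_*\Gamma=aC$ with $a\geq1$.

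Consider the map $|m\Gamma|\to\Chow(X)$ given by $D\mapsto f_*D$. Its fibers are finite. Indeed, once $f_*D$ is fixed, each component of $D$ is one of the finitely many curves that are contracted by $f$ or map into $\Supp f_*D$, and the degree of $D$ is fixed. The image is therefore a family through $maC$ of dimension $h^0(m\Gamma)-1$, which is at least $\epsilon m^2$ for some $\epsilon>0$ and all large $m$. Its members cover $\Sigma$ as soon as $h^0(m\Gamma)\geq2$.
\end{proof}

\subsection{One-dimensional schemes}
A subscheme $Z\subset\PP^N$ of dimension one and degree $\delta$ has $\chi(\OO_Z(j))=j\delta+\chi(\OO_Z)$. Its genus $p_a(Z)=1-\chi(\OO_Z)$ is at most $\binom{\delta-1}{2}$, by Macaulay's description of Hilbert polynomials (see \cite{har66}). Thus $g(\ell)$ is finite. Removing the embedded and isolated points of $Z$ preserves the degree and does not increase $\chi(\OO_Z)$.

\subsection{Dualizing sheaves}\label{ss:dual}
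A projective scheme $T$ of dimension two has a dualizing sheaf $\omega_T$, characterized by $\Hom(\mathcal F,\omega_T)=H^2(T,\mathcal F)^\vee$ for coherent $\mathcal F$. For a finite morphism $\lambda:\Sigma\to T$ of such schemes, $\lambda_*\omega_\Sigma=\mathcal Hom(\lambda_*\OO_\Sigma,\omega_T)$; see \cite[\S III.7]{har77}. We use two special cases.
\begin{itemize}
\item If $T\subset\PP^N$ is a complete intersection of $N-2$ forms of degree $s$, then $\omega_T=\OO_T((N-2)s-N-1)$. Moreover $T$ has no embedded components, $H^1(\OO_T(j))=0$ for all $j$, and $H^0(\OO_T(j))=0$ for $j<0$.
\item Suppose that a linear projection $\lambda$ maps an integral surface $\Sigma\subset\PP^N$ finitely and birationally onto a surface $\Sigma'\subset\PP^3$ of degree $k$. Then $\mathcal Hom(\lambda_*\OO_\Sigma,\OO_{\Sigma'})$ is the conductor, which is an ideal of $\lambda_*\OO_\Sigma$. Hence $\omega_\Sigma$ embeds in $\OO_\Sigma(k-4)$.
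\end{itemize}

\subsection{Vector bundles on curves}
On a smooth projective curve, symmetric powers of nef bundles are nef, symmetric powers of semistable bundles are semistable, and a semistable bundle of nonnegative degree is nef. The same holds for $\mathbb Q$-twists; see \cite[\S6.2, \S6.4]{laz04}.

\begin{lem}\label{lem:h0}
If $V$ is a nef vector bundle on a smooth projective curve, then $h^0(V)\leq\deg V+\rk V$.
\end{lem}

\begin{proof}
Let $V'$ be the saturation of the subsheaf generated by global sections, and let $k$ be its rank. Choosing $k$ general sections gives an injection $\OO^{\oplus k}\to V'$ whose cokernel has length $\deg V'$. Therefore $h^0(V)=h^0(V')\leq k+\deg V'$. The quotient $V/V'$ is nef, so $\deg V'\leq\deg V$.
\end{proof}

\section{Multiple structures of large genus}\label{s:genus}

In this section $X$, $C$, $N$, $r$ and $A=3N+r$ are as in Theorem \ref{thm:main}. Note that $A\geq10$.

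\begin{thrm}\label{thm:surface}
Suppose that $C$ carries a multiple structure $Z\subset X$ with
\begin{equation}\label{eq:large}
\chi(\OO_Z)<-A(\deg Z)^{3/2}.
\end{equation}
Then $C$ is big on a surface $\Sigma\subset X$ of degree at most $\sqrt{6\deg Z}$.
\end{thrm}

Among the multiple structures that satisfy \eqref{eq:large}, fix one of least degree $\delta$ and call it $Z$. Every one-dimensional subscheme $Z'\subset Z$ of degree less than $\delta$ then satisfies
\begin{equation}\label{eq:min}
\chi(\OO_{Z'})\geq-A(\deg Z')^{3/2}.
\end{equation}
This holds even when $Z'$ has embedded points, since removing them does not increase $\chi$. Put
\[
s=\lfloor\sqrt{6\delta}\rfloor,\qquad t=\lfloor A\sqrt\delta\rfloor .
\]

\subsection{Equations of a minimal structure}
Minimality forces the ideal of $Z$ to behave like a prime ideal in low degrees. For a nonzero section $\sigma\in H^0(\OO_Z(j))$, let $Z_\sigma\subset Z$ be the subscheme defined by the annihilator of $\sigma$, and let $u(\sigma)$ be its degree. Writing $Z'$ for the zero scheme of $\sigma$, we have an exact sequence
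\begin{equation}\label{eq:res}
0\to\OO_{Z_\sigma}(-j)\xrightarrow{\ \sigma\ }\OO_Z\to\OO_{Z'}\to0 .
\end{equation}
Since $Z$ has no embedded points, $0<u(\sigma)\leq\delta$.

\begin{lem}\label{lem:stab}
If $u=u(\sigma)<\delta$, then $j>A(\sqrt\delta-\sqrt u)$.
\end{lem}

\begin{proof}
Both $Z_\sigma$ and $Z'$ have positive degree less than $\delta$. By \eqref{eq:large}, \eqref{eq:min} and \eqref{eq:res},
\[
-A\delta^{3/2}>\chi(\OO_Z)\geq-A(\delta-u)^{3/2}-Au^{3/2}-ju .
\]
As $(\delta-u)^{3/2}\leq(\delta-u)\sqrt\delta$, this gives $ju>Au(\sqrt\delta-\sqrt u)$.
\end{proof}

\begin{lem}\label{lem:prime}
\begin{enumerate}[i)]
\item We have $h^0(\OO_Z(j))\leq(j+1)\delta$ for all $j\geq-1$.
\item If $F_1,F_2$ are forms of degree at most $s$ and $F_1F_2$ vanishes on the scheme $Z$, then $F_1$ or $F_2$ vanishes on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
i) A nonzero section $\sigma$ of $\OO_Z(-1)$ restricts to zero on the integral curve $C$, so $u(\sigma)<\delta$. Lemma \ref{lem:stab} would then give $-1>0$. Hence $H^0(\OO_Z(-1))=0$. A general linear form is a nonzerodivisor on $\OO_Z$ and cuts out a scheme of length $\delta$. Thus $h^0(\OO_Z(j))\leq h^0(\OO_Z(j-1))+\delta$, and we conclude by induction.

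ii) Suppose that neither form vanishes on $Z$. At the generic point of $Z$, the ideal generated by $F_2$ lies in the annihilator of $F_1$. Comparing lengths gives $u(F_1)+u(F_2)\leq\delta$. Say $u(F_1)\leq\delta/2$. Then Lemma \ref{lem:stab} yields
\[
\deg F_1>10\Big(1-\frac1{\sqrt2}\Big)\sqrt\delta>\sqrt{6\delta}\geq s,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:cone}
For any linearly independent linear forms $y_0,\ldots,y_3$ on $\PP^N$, some irreducible form $F\in\mathbb C[y_0,\ldots,y_3]$ of degree at most $s$ vanishes on $Z$.
\end{lem}

\begin{proof}
Since $(s+2)(s+3)>6\delta$, we have $\binom{s+3}{3}>(s+1)\delta\geq h^0(\OO_Z(s))$. So a nonzero form of degree $s$ in the $y_i$ vanishes on $Z$. By Lemma \ref{lem:prime}.ii), so does one of its irreducible factors.
\end{proof}

\begin{lem}\label{lem:ci}
The scheme $Z$ lies on a two-dimensional complete intersection $T\subset\PP^N$ of $N-2$ forms of degree $s$.
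\end{lem}

\begin{proof}
Let $V\subset\PP^N$ be a subvariety of dimension at least three. Choose linear forms $y_0,\ldots,y_3$ that are algebraically independent on the affine cone over $V$. By Lemma \ref{lem:cone}, after multiplying by a power of $y_0$, some form of degree $s$ vanishes on $Z$ but not on $V$. Hence a general form of degree $s$ in the ideal of $Z$ vanishes on none of any finitely many given such $V$. Starting from $\PP^N$, we may therefore lower the dimension $N-2$ times.
\end{proof}

\subsection{Construction of the surface}
The scheme $T$ may be reducible and nonreduced, and it need not lie in $X$. We use duality to select a component with the required properties.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
\emph{Step 1: a section with poles along $C$.}
Let $\mathcal I\subset\OO_T$ be the ideal of $Z$. By \eqref{eq:large} we have $\chi(\OO_Z(t))<0$, so $H^1(\OO_Z(t))\neq0$. This group injects into $H^2(T,\mathcal I(t))$ because $H^1(\OO_T(t))=0$. Duality gives a nonzero homomorphism
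\[
\varphi:\mathcal I\to\omega_T(-t)=\OO_T(-b),\qquad b=t-(N-2)s+N+1 .
\]
Using $t+1>A\sqrt\delta$ and $s<3\sqrt\delta$, we find
\begin{equation}\label{eq:b}
b>\big(3N+r-3(N-2)\big)\sqrt\delta=(6+r)\sqrt\delta>\max\{s,r\}.
\end{equation}

The image $\mathcal J$ of $\varphi$ is a nonzero subsheaf of a line bundle on $T$, so all of its associated points have dimension two. Let $\Sigma\subset T$ be defined by the annihilator of $\mathcal J$. Then $\OO_\Sigma$ embeds in $\mathcal End(\mathcal J)$, so $\Sigma$ has pure dimension two and no embedded components.

Away from $C$ we have $\mathcal I=\OO_T$, and $\varphi(1)$ is a generator of $\mathcal J$. It is killed by the ideal of $\Sigma$. Since $\omega_\Sigma=\mathcal Hom(\OO_\Sigma,\omega_T)$, we obtain
\begin{equation}\label{eq:sec}
H^0\big(\Sigma\setminus C,\ \omega_\Sigma(-t)\big)\neq0 .
\end{equation}

\emph{Step 2: every form $F$ of degree $j<b$ that vanishes on $Z$ vanishes on the scheme $\Sigma$.}
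View $F$ as a global section of $\mathcal I(j)$. Then $\varphi(F)\in H^0(\OO_T(j-b))=0$. For each local section $h$ of $\mathcal I$ it follows that
\[
F\varphi(h)=\varphi(Fh)=h\varphi(F)=0 .
\]
Thus $F$ annihilates $\mathcal J$, as claimed. By \eqref{eq:b} this applies to the equations of $X$, so $\Sigma_{\rm red}\subset X$.

\emph{Step 3: $\Sigma$ is integral of degree at most $s$.}
Let $\lambda:\PP^N\dashrightarrow\PP^3$ be given by four general linear forms. It is defined and finite on $\Sigma$, and it maps $\Sigma_{\rm red}$ birationally onto its image. In particular distinct components have distinct images. By Lemma \ref{lem:cone} and Step 2, the morphism $\lambda|_\Sigma$ factors scheme-theoretically through an integral surface $\Sigma'\subset\PP^3$ of degree $k\leq s$. Hence $\Sigma_{\rm red}$ is irreducible of degree $k$.

Suppose that $\Sigma$ is not reduced. Having no embedded components, it is then nowhere reduced, so all of its Zariski tangent spaces have dimension at least three. Over a dense open subset of $\Sigma_{\rm red}$ these spaces form a vector bundle. A general projection maps the tangent space at one chosen point of this subset onto the tangent space of $\PP^3$. It then does so at a general point of $\Sigma$. This makes $\Sigma'$ singular at its general point, which is absurd.

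\emph{Step 4: $C$ is big on $\Sigma$.}
By \S\ref{ss:dual} and Step 3, $\omega_\Sigma$ embeds in $\OO_\Sigma(k-4)$. Put $m=t-k+4$, which is positive because $t\geq s\geq k$. By \eqref{eq:sec}, the line bundle $\OO_\Sigma(-m)$ has a nonzero section over $\Sigma\setminus C$.

Let $f:S\to\Sigma$ be a resolution, and let $L$ be the pullback of a hyperplane. Our section pulls back to a rational section of $\OO_S(-mL)$. Its divisor is $D-\Gamma$, where $D$ and $\Gamma$ are effective and $f(\Supp\Gamma)\subset C$. Thus $\Gamma\sim mL+D$ is big.
\end{proof}

\section{The Chow variety at a multiple of a curve}\label{s:chow}

A family of integral curves of large dimension must consist of curves of large genus, and the genus cannot drop in a flat limit. This links the functions $c$ and $g$.

\begin{lem}\label{lem:integral}
Let $V\subset\Chow(X)$ be a family through $\ell C$ whose general member is an integral curve. Then there is a multiple structure $Z$ on $C$ of multiplicity $\ell$ such that
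\[
\dim V\leq 2Nd\ell-2\chi(\OO_Z).
\]
\end{lem}

\begin{proof}
Put $\delta=d\ell$. Over a dense smooth open subset $V^\circ\subset V$, the normalization of the universal curve is a smooth family whose fibers are the normalizations $\nu:\widetilde B\to B\subset\PP^N$ of the members. Let $\gamma$ be their genus. Let $\mathcal Q$ be the quotient of $\nu^*T_{\PP^N}/T_{\widetilde B}$ by its torsion. It is a globally generated bundle of rank $N-1$ and degree at most $(N+1)\delta+2\gamma-2$.

We claim that the natural map $T_{[B]}V^\circ\to H^0(\widetilde B,\mathcal Q)$ is injective for general $B$. Choose $\delta+1$ general hyperplanes. Shrink $V^\circ$ so that each member meets them transversally in $\delta(\delta+1)$ distinct smooth points. Two distinct integral curves of degree $\delta$ share at most $\delta^2$ points, so these points determine $B$. In characteristic zero an injective morphism has injective differential at a general point. The first-order motion of each intersection point is the value there of the corresponding section of $\mathcal Q$. The claim follows.

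Lemma \ref{lem:h0} now gives
\[
\dim V\leq(N+1)\delta+2\gamma-2+N-1\leq2N\delta+2(\gamma-1).
\]
Choose a smooth pointed curve mapping to $V$ whose marked point goes to $\ell C$ and whose general point goes to $V^\circ$. The flat limit of the corresponding integral curves is a subscheme of $X$ with cycle $\ell C$ and Euler characteristic $\chi(\OO_B)\leq1-\gamma$. Removing its embedded and isolated points gives a multiple structure $Z$ with $\gamma-1\leq-\chi(\OO_Z)$.
\end{proof}

\begin{prop}\label{prop:compare}
For every $\ell$ there are multiple structures $Z_1,\ldots,Z_k$ on $C$, with multiplicities adding up to $\ell$, such that
\[
c(\ell)\leq2Nd\ell-2\sum_i\chi(\OO_{Z_i}).
\]
\end{prop}

\begin{proof}
Every effective cycle is a sum of integral curves. So the Chow variety in degree $d\ell$ is a finite union of images of addition maps $V_1\times\cdots\times V_k\to\Chow(X)$, where each $V_i$ is irreducible, closed, and has integral general member. These images are closed and irreducible. Hence a component of dimension $c(\ell)$ through $\ell C$ is one of them.

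For that component, $c(\ell)\leq\sum_i\dim V_i$. Since $C$ is irreducible, each $V_i$ contains a cycle $\ell_iC$, with $\sum_i\ell_i=\ell$. Apply Lemma \ref{lem:integral} to each $V_i$.
\end{proof}

\subsection{Proof of the dichotomy}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two alternatives exclude each other.

Suppose that $C$ is not big on a surface. By Theorem \ref{thm:surface}, every multiple structure satisfies $-\chi(\OO_Z)\leq A(\deg Z)^{3/2}$. This is the bound on $g(\ell)$ in (II). Proposition \ref{prop:compare} then gives
\[
c(\ell)\leq2Nd\ell+2A\sum_i(d\ell_i)^{3/2}\leq2(A+N)(d\ell)^{3/2}.
\]

Suppose that $C$ is big on a surface. Then $\limsup c(\ell)/\ell^2>0$ by Lemma \ref{lem:move}. If we had $g(\ell)=o(\ell^2)$, then for each $\epsilon>0$ there would be a constant $K$ with $g(j)\leq\epsilon j^2+Kj$ for all $j\geq1$. Proposition \ref{prop:compare} would give $c(\ell)\leq2\epsilon\ell^2+2(Nd+K)\ell$. For small $\epsilon$ this is a contradiction. Thus (I) holds.
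\end{proof}

\subsection{Geometric applications}

\begin{cor}
If $\ell C$ is an isolated point of $\Chow(X)$ for every $\ell$, then every one-dimensional subscheme $Z\subset X$ supported on $C$ has $p_a(Z)\leq1+A(\deg Z)^{3/2}$.
\end{cor}

\begin{proof}
Alternative (II) holds, and embedded points only lower the genus.
\end{proof}

\begin{cor}
Let $C\subset X$ and $C'\subset X'$ be irreducible curves on projective varieties with isomorphic formal neighborhoods. If $C$ is big on a surface, then so is $C'$.
\end{cor}

\begin{proof}
The function $g$ depends only on the formal neighborhood, and it distinguishes (I) from (II).
\end{proof}

\begin{exmple}\label{ex:nbhd}
Let $C$ be a smooth curve in a smooth threefold, with normal bundle $\mathcal N$ of degree $e>0$. The subscheme $Z_k$ defined by $\mathcal I_C^k$ has multiplicity $k(k+1)/2$, and
\[
\chi(\OO_{Z_k})=\sum_{a<k}\chi(\Sym^a\mathcal N^\vee)=-\frac{e}{6}k^3+O(k^2).
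\]
Hence $-\chi(\OO_{Z_k})/(\deg Z_k)^{3/2}$ tends to $\frac{\sqrt2}{3}\,e\,d^{-3/2}>0$.\qed
\end{exmple}

\section{Curves on threefolds}\label{s:three}

Let $C$ be a smooth irreducible curve in a smooth projective threefold $X$, with normal bundle $\mathcal N$ of degree $e>0$. Fix a big divisor $H$ and put $h=H\cdot C$.

Let $\pi:Y\to X$ be the blow-up of $C$, with exceptional divisor $E$. On the ruled surface $E$, write $\xi$ for the class of $\OO_E(-E)$ and $\phi$ for the class of a fiber. Then $\xi^2=-e$ and $\xi\cdot\phi=1$. For $a\geq0$, the direct image of $\OO_E(-aE)$ on $C$ is $\Sym^a\mathcal N^\vee$. If $D$ is a divisor on $Y$ with $D|_E\equiv a\xi+b\phi$, then
\begin{equation}\label{eq:E2}
D\cdot E^2=ae-b .
\end{equation}

Call a prime divisor $P\neq E$ on $Y$ \emph{positive} if $P\cdot E^2>0$.

\begin{lem}\label{lem:positive}
\begin{enumerate}[i)]
\item If $P$ is positive, then $C$ is big on $\pi(P)$.
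\item If there are uncountably many positive divisors, then some multiple of $C$ moves in a covering family.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback of $E$ to a resolution of $P$ is effective and has positive square. So it is big, and it maps into $C$. This proves i).

By i) and Lemma \ref{lem:move}, each surface $\pi(P)$ lies in the locus swept out by a component of $\Chow(X)$ through some multiple of $C$. There are only countably many such components. One of them therefore sweeps out a closed subset containing infinitely many distinct surfaces, and this subset must be $X$.
\end{proof}

\begin{prop}\label{prop:two}
If $\mathcal N$ is nef and $C$ is not big on a surface, then $e^2\vol(H)\leq2h^3$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:positive} there are no positive divisors. Suppose that a nonzero section of $\OO_X(mH)$ vanishes to order exactly $a$ along $C$. The strict transform of its divisor has class $m\pi^*H-aE$ and does not contain $E$. So $ae\leq mh$ by \eqref{eq:E2}. In particular $h\geq0$. Filtering by order of vanishing, we get
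\[
h^0(X,mH)\leq\sum_{0\leq a\leq mh/e}h^0\big(C,\Sym^a\mathcal N^\vee\otimes\OO_C(mH)\big).
\]

In rank two, $\mathcal N^\vee=\mathcal N\otimes\det\mathcal N^\vee$. Each bundle in the sum is therefore the tensor product of $\Sym^a\mathcal N$ with a line bundle of degree $mh-ae\geq0$, and so is nef. It has rank $a+1$ and slope $mh-ae/2$. By Lemma \ref{lem:h0} it has at most $(a+1)(mh-ae/2+1)$ sections. Consequently
\[
\vol(H)\leq6\int_0^{h/e}x\Big(h-\frac{ex}{2}\Big)\,dx=\frac{2h^3}{e^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:three}
Suppose that $\mathcal N$ is semistable. Then $e^2\vol(H)\leq4h^3$. If no multiple of $C$ moves in a covering family, then $e^2\vol(H)\leq3h^3$.
\end{prop}

\begin{proof}
By semistability the class $\eta=\xi+\frac e2\phi$ is nef, and $\eta\cdot(a\xi+b\phi)=b-ae/2$. Let $\mathcal L$ be a line bundle on $E$ of class $a\xi+b\phi$ with a nonzero section. Then $a\geq0$ and $\eta\cdot\mathcal L\geq0$. Its direct image on $C$ is semistable of rank $a+1$ and slope $\eta\cdot\mathcal L$, hence nef. Lemma \ref{lem:h0} gives
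\begin{equation}\label{eq:ruled}
h^0(E,\mathcal L)\leq(a+1)(\eta\cdot\mathcal L+1).
\end{equation}

Fix $m$. For $a\geq0$ let $W_a$ be the image of the restriction of $H^0(Y,m\pi^*H-aE)$ to $E$, so that $h^0(X,mH)=\sum_a\dim W_a$. Put $w=mh-ae/2$. If $W_a\neq0$, then $w\geq0$ and
\begin{equation}\label{eq:first}
\dim W_a\leq(a+1)(w+1).
\end{equation}
In particular $h\geq0$. Summing over $a$ gives
\[
\vol(H)\leq6\int_0^{2h/e}x\Big(h-\frac{ex}{2}\Big)\,dx=\frac{4h^3}{e^2}.
\]

Now assume that there is no covering family through a multiple of $C$. By Lemma \ref{lem:positive} there are at most countably many positive divisors. Suppose that $W_a\neq0$, and write
\[
|m\pi^*H-aE|=F+|M|,
\]
where $F$ is the fixed divisor. Then $F$ does not contain $E$. Since $|M|$ has no fixed component, a very general member contains neither $E$ nor any positive divisor. Hence $M\cdot E^2\leq0$.

Write $M|_E\equiv a'\xi+b'\phi$ and $w'=\eta\cdot M|_E=b'-a'e/2$. By \eqref{eq:E2} we have $a'e\leq b'$, which means $a'\leq2w'/e$. As $F|_E$ is effective and $\eta$ is nef, we also have $w'\leq w$. The space $W_a$ embeds in $H^0(E,M|_E)$, so \eqref{eq:ruled} yields
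\begin{equation}\label{eq:second}
\dim W_a\leq\Big(\frac{2w}{e}+1\Big)(w+1).
\end{equation}
Taking the smaller of \eqref{eq:first} and \eqref{eq:second} for each $a$, we conclude that
\[
\vol(H)\leq6\int_0^{2h/e}\min\Big\{x,\frac{2h}{e}-x\Big\}\Big(h-\frac{ex}{2}\Big)\,dx=\frac{3h^3}{e^2}.\qedhere
\]
\end{proof}

Propositions \ref{prop:two} and \ref{prop:three}, with Lemma \ref{lem:move}, prove Theorem \ref{thm:vol}.

\begin{cor}\label{cor:zero}
Let $\mathcal E$ be a nef bundle of rank two on $X$ such that $\OO_{\PP(\mathcal E)}(1)$ is big. Suppose that the smooth irreducible curve $C$ is the zero scheme of a section of $\mathcal E$, and that $\deg\mathcal E|_C>0$. Then $C$ is big on a surface. This applies in particular when $\mathcal E$ is ample.
\end{cor}

\begin{proof}
The normal bundle $\mathcal E|_C$ is nef. Take $H=\det\mathcal E$, which is nef. Then $h=e=c_1(\mathcal E)c_2(\mathcal E)$ and $\vol(H)=c_1(\mathcal E)^3$. The top self-intersection of $\OO_{\PP(\mathcal E)}(1)$ is $c_1(\mathcal E)^3-2c_1(\mathcal E)c_2(\mathcal E)$, and it is positive. Thus $H$ is big and $e^2\vol(H)>2h^3$.
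\end{proof}

\begin{exmple}\label{ex:rigid}
Let $C_0\subset\PP^3$ be a smooth complete intersection of two quartics. Let $X$ be the blow-up of $\PP^3$ at $z$ general points $p_i\in C_0$, where $33\leq z\leq63$, and let $C$ be the strict transform of $C_0$. Then
\[
\mathcal N=\OO_{C_0}(4)\big(-\textstyle\sum p_i\big)^{\oplus2}
\]
is semistable and ample. Since $h^0(\OO_{C_0}(4))=33$, we have $H^0(\mathcal N)=0$. Also $K_X\cdot C=2z-64>0$.

The strict transforms of the two quartics have the same class $H$ and meet exactly along $C$. As $H\cdot C=64-z>0$, the class $H$ is nef. We find $h=\vol(H)=64-z$ and $e=2h$, so $e^2\vol(H)=4h^3$. Thus a multiple of the rigid curve $C$ moves in a covering family, although every cover of $C$ has negative expected dimension.\qed
\end{exmple}

\section{Questions}\label{s:q}

\subsection{The critical exponent}
By Example \ref{ex:nbhd}, a curve with ample normal bundle in a threefold can fall under alternative (II) only if $g(\ell)$ has order exactly $\ell^{3/2}$. We know no curve with this property.

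\begin{ques}
Does alternative (II) imply $g(\ell)=o(\ell^{3/2})$?
\end{ques}

A positive answer would prove Conjecture \ref{conj} for threefolds, with families of quadratically growing dimension.

\subsection{Higher dimensions}
The proof of Theorem \ref{thm:vol} depends on the fact that surfaces in a threefold are divisors.

\begin{ques}
Let $C$ be a smooth curve in a smooth projective $n$-fold, with semistable normal bundle of slope $\mu>0$. Is there a constant $\kappa_n<1$ such that $C$ is big on a surface whenever $\mu^{n-1}\vol(H)>\kappa_n(H\cdot C)^n$ for some big divisor $H$?
\end{ques}

Theorem \ref{thm:vol} shows that one can take $\kappa_3=1/2$.

\end{document}
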